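\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathbb M_d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Fredholmness and ellipticity on arbitrary spaces]{Fredholmness and ellipticity in the Weyl-H\"ormander calculus on arbitrary spaces: the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Fredholm property of a $\Psi$DO in the Weyl-H\"ormander calculus forces ellipticity if the Sobolev spaces are replaced by arbitrary quasi-Banach spaces. For every H\"ormander metric, it does so on all spaces which differ from Sobolev spaces by at most a weight $\Omega$ if and only if the Planck function is $o(1/\log(2\Omega))$ at infinity. It does so on all spaces between $\SSS$ and $\SSS'$ if and only if the Planck function is $o(1/\log|X|)$. When the Planck function merely vanishes at infinity, Fredholmness on $L^p$ implies ellipticity, and the two properties are equivalent on every Banach space between $\SSS$ and $\SSS'$ on which the calculus acts.
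\end{abstract}
\maketitle

\section{Introduction}

A basic question about a pseudodifferential calculus is whether its Fredholm operators are elliptic. For particular calculi, this and the related problem of spectral invariance have been studied on weighted Sobolev, $L^p$-Sobolev and Besov-Triebel-Lizorkin spaces (see \cite{DM,LS,schrohe}). For the Weyl-H\"ormander calculus \cite{hormander}, Pilipovi\'c and Prangoski \cite[Theorems 4.6 and 4.10]{PP} proved that an operator with a matrix valued symbol in $S(M,g)$ is Fredholm from $H(M_1,g)$ into $H(M_1/M,g)$ exactly when it is elliptic. They assume that the Planck function $1/\lambda_g$ vanishes at infinity and that $g$ is geodesically temperate. Their proof uses the Hilbert space structure of the Sobolev spaces and the spectral invariance theorem of Bony and Chemin \cite{BC}. It leaves open whether a non-elliptic operator can be made Fredholm by a different choice of spaces.

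We answer this question for every H\"ormander metric. The spaces are quasi-Banach spaces between $\SSS$ and $\SSS'$, and the calculus is not required to act on them. We measure their irregularity by a weight $\Omega\geq1$, the distortion. For example, any space between $H(\Omega m,g)$ and $H(m,g)$ has distortion $\Omega$, while $L^p$ has distortion $1$. The main result (Theorem \ref{main}) is that Fredholmness implies ellipticity on all spaces of distortion $\Omega$ \emph{if and only if}
\begin{equation}\label{cond}
\frac{\lambda_g(X)}{\log(2\Omega(X))}\rightarrow\infty,\quad\mbox{as } |X|\rightarrow\infty .
\end{equation}
It applies to systems of any size and order, and only a finite dimensional kernel and a closed range are needed. The case $\Omega=1$ contains \cite[Theorem 4.10]{PP}, without geodesic temperance. At the other extreme, the implication holds on all spaces between $\SSS$ and $\SSS'$ if and only if $\lambda_g(X)/\log|X|\rightarrow\infty$ (Corollary \ref{all}). The reverse implication, from ellipticity to Fredholmness, is false in this generality (Remark \ref{shift}). On Banach spaces on which the calculus acts we prove the full equivalence, assuming only $\lambda_g\rightarrow\infty$ (Theorem \ref{invariant}).

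The symbolic calculus gains only powers of $\lambda_g$, whereas (\ref{cond}) allows $\Omega=e^{o(\lambda_g)}$. Exponential scales are familiar from the pseudospectral estimates of Dencker, Sj\"ostrand and Zworski \cite{DSZ} for analytic symbols, but our symbols are merely smooth. In Section \ref{hol} we reach this scale by a maximum principle, applied jointly in phase space and in a matrix valued spectral parameter. The localisation in phase space relies on the confined symbols of Bony, Chemin and Lerner \cite{BC,BL,lerner}. In Section \ref{fred} we apply the result to Fredholm operators and construct a counterexample whenever (\ref{cond}) fails.

\section{Preliminaries}

Let $W=\RR^n\times\RR^n$, with the standard symplectic form $[\cdot,\cdot]$. The spaces $\SSS$, $\SSS'$, $L^2$ are taken over $\RR^n$. We write $\|\cdot\|$ for the norms of $L^2$, $(L^2)^d$ and of operators on them, and $(\cdot,\cdot)$ for the inner product and its extension to distributions. Inclusions between spaces are always continuous. Constants $C,N$ may change from line to line unless they have been fixed.

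Let $X\mapsto g_X$ be a measurable field of positive definite quadratic forms on $W$ and $g^\sigma_X(T)=\sup_{T'\neq0}[T,T']^2/g_X(T')$. It is a H\"ormander metric if $g\leq g^\sigma$ and, for some $C,N,r>0$,
\[
g_X(X-Y)\leq r^2\Rightarrow (g_X/g_Y)^{\pm1}\leq C,\qquad (g_X/g_Y)^{\pm1}\leq C(1+g_X^\sigma(X-Y))^N.
\]
Throughout, $g$ is such a metric and $r$ is this constant. The balls $U_X=\{Y\,|\,g_X(Y-X)\leq r^2\}$ leave every compact set as $X\rightarrow\infty$, because $g_Y(Y-X)\leq Cr^2$ on $U_X$. A positive measurable function $M$ is a $g$-admissible weight if $M(X)/M(Y)$ satisfies the same two estimates as $g_X/g_Y$. Examples are
\[
\lambda_g(X)=\inf_{T\neq0}\big(g^\sigma_X(T)/g_X(T)\big)^{1/2},\qquad m_0(X)=(1+g_X(X))\sup_{T\neq0}g^\sigma_X(T)/g_X(T).
\]
The Fr\'echet space $S(M,g)$ has the norms $\|a\|^{(k)}_{S(M,g)}=\max_{l\leq k}\sup_X|a^{(l)}(X)|_{g_X}/M(X)$. We write $S(M,g;\MM)$ for symbols with values in the space $\MM$ of complex $d\times d$ matrices, which carries the Hilbert-Schmidt norm $|\cdot|$. Such a symbol is \emph{elliptic} if $|\det a|\geq cM^d$ outside a compact set, for some $c>0$. Equivalently, the least singular value of $a/M$ is bounded away from $0$ near infinity.

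We recall some standard facts; see \cite{hormander} and \cite[Chapter 2]{lerner}. The Weyl operator $a^w$, $a\in S(M,g)$, acts on $\SSS$ and $\SSS'$, and $(a,f)\mapsto a^wf$ is continuous from $S(M,g)\times\SSS$ to $\SSS$. We have $a^wb^w=(a\#b)^w$. The bilinear maps $a\#b$ and $a\#b-ab$ are continuous from $S(M_1,g)\times S(M_2,g)$ into $S(M_1M_2,g)$ and $S(M_1M_2/\lambda_g,g)$ respectively, and $a\mapsto a^w$ is continuous from $S(1,g)$ into $\LL(L^2)$. The bounds for these last three maps depend only on the constants of the metric and of the weights.

The Sobolev spaces $H(m,g)$ of \cite{BC} satisfy $H(1,g)=L^2$, and $a\mapsto a^w$ is continuous from $S(M,g)$ into $\LL(H(m,g),H(m/M,g))$. By \cite[Corollary 2.6.16]{lerner}, for each $g$-admissible $m$,
\begin{equation}\label{reduction}
\mbox{there are } c\in S(m,g),\ \tilde c\in S(1/m,g)\mbox{ with } c\#\tilde c=\tilde c\#c=1.
\end{equation}

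The geometric mean $g^\#$ of $g$ and $g^\sigma$ is a H\"ormander metric equal to its dual, and $g$-admissible weights are $g^\#$-admissible (\cite{toft}, \cite[Proposition 2.2.20]{lerner}). For each $X$ we fix an affine symplectic map $\kappa_X$ with $\kappa_X(0)=X$ which pulls $g_X$ back to
\begin{equation}\label{normal}
\sum_{l=1}^n\mu_l(dx_l^2+d\xi_l^2),\qquad 1/\lambda_g(X)=\mu_1\geq\ldots\geq\mu_n>0.
\end{equation}
It pulls $g_X^\#$ back to the Euclidean form, so $g\leq g^\#/\lambda_g$. There is a unitary $\mathcal U_X$, preserving $\SSS$, such that $\mathcal U_X^*a^w\mathcal U_X=(a\circ\kappa_X)^w$. Put $\phi_X=\mathcal U_X\phi$, where $\phi(x)=\pi^{-n/4}e^{-|x|^2/2}$. The orthogonal projection onto $\phi_X$ has the symbol $\pi_X(Y)=2^ne^{-g^\#_X(Y-X)}$.

Set $\delta_X(Y)=1+g_Y^\#(Y-X)$. The temperance of $g^\#$ and the triangle inequality give, for any $g$-admissible $m$,
\begin{gather}
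(m(X)/m(Y))^{\pm1}\leq C\delta_X(Y)^N,\label{temp}\\
\delta_Y(X)\leq C\delta_X(Y)^N,\qquad \delta_X(Y')\leq C\delta_X(Y)\delta_Y(Y')^N.\label{triangle}
\end{gather}
Hence the weights $\delta_X$ are $g^\#$-admissible uniformly in $X$. Since $\det g^\#_X=1$, the integral $\int\delta_Y(X)^{-n-1}dY$ is a finite constant, so for some $N_0$
\begin{equation}\label{integrable}
\sup_X\int_W\delta_X(Y)^{-N_0}dY<\infty.
\end{equation}
We also obtain
\begin{equation}\label{growth}
C^{-1}(1+|X|)^{1/N}\leq\delta_0(X)\leq m_0(X)\leq C(1+|X|)^N.
\end{equation}

For $\chi\in\SSS(W)$, let
\[
\|\chi\|_{X,k}=\max_{l\leq k}\sup_Y\,(1+g^\#_X(Y-X))^k|\chi^{(l)}(Y)|_{g_X^\#}.
\]
These are the usual Schwartz norms of $\chi\circ\kappa_X$. By temperance,
\begin{equation}\label{move}
\|\chi\|_{X,k}\leq C_k\delta_X(Y)^{N_k}\|\chi\|_{Y,k},\qquad \|\chi\|^{(k)}_{S(m,g^\#)}\leq C_k\,m(X)^{-1}\|\chi\|_{X,k'}.
\end{equation}
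In the second estimate $m$ is any $g^\#$-admissible weight, and $C_k,k'$ depend on $m$ only through its constants. A family $(\chi_X)_{X\in W}$ is \emph{uniformly confined} if $\sup_X\|\chi_X\|_{X,k}<\infty$ for all $k$. This is the notion of \cite{BL} for the metric $g^\#$, and $(\pi_X)$ is an example. By \cite[Theorems 2.2.7 and 2.3.15]{lerner} applied to $g^\#$ (see also \cite[Section 2]{PP}), there are measurable uniformly confined families $(\psi_Y)$, $(\theta_Y)$ such that $\int\psi_Y\#\theta_Y\,dY=1$ and
\begin{equation}\label{partition}
(u,f)=\int_W(\psi_Y^w\theta_Y^wu,f)\,dY,\qquad u\in\SSS',\ f\in\SSS.
\end{equation}
We fix them and put
\[
[u]_{X,K}=\sup_{Y\in W}\delta_X(Y)^{-K}\|\theta_Y^wu\|,\qquad u\in(\SSS')^d.
\]
Here and below, scalar operators act componentwise.

\section{Holomorphic solvability and ellipticity}\label{hol}

In this section we show that $a$ is elliptic if, for some scalar elliptic $b$, the operators $(a-bZ)^w$ can be solved holomorphically in a small matrix $Z$ with a loss of at most $e^{o(\lambda_g)}$. We need two lemmas. The first, which is of a standard type in the confinement calculus, freezes the symbol at a point.

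\begin{lemma}\label{freeze}
Let $(\chi_X)$, $(\chi'_X)$ be uniformly confined, $\eta\in\SSS$ and $K\geq0$. Then, for all $X,Y\in W$,
\begin{equation}\label{decay}
\|\chi_X^w(\chi'_Y)^w\|\leq C\delta_X(Y)^{-K},\qquad\|\chi_X^w\eta\|\leq C\delta_0(X)^{-K}.
\end{equation}
Moreover, for all $X\in W$, $u\in(\SSS')^d$ and all $a$ in a bounded subset of $S(M,g;\MM)$,
\begin{equation}\label{frozen}
\|\chi_X^wa^wu-a(X)\chi_X^wu\|\leq CM(X)\lambda_g(X)^{-1/2}[u]_{X,K}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_X$ be bounded in $S(\delta_X^L,g^\#;\MM)$ uniformly in $X$, for some $L$. By (\ref{move}) and the composition theorem, $\chi_X\#c_X\#\chi'_Y$ is bounded in $S((\delta_X\delta_Y)^{-K'},g^\#;\MM)$ for every $K'$, uniformly in $X,Y$. By (\ref{triangle}), $\delta_X(Y)\leq C(\delta_X(T)\delta_Y(T))^N$ for all $T\in W$. The $L^2$ boundedness theorem therefore gives
\begin{equation}\label{triple}
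\|\chi_X^wc_X^w(\chi'_Y)^w\|\leq C\delta_X(Y)^{-K-N_0}.
\end{equation}
With $c_X=1$ we get the first estimate in (\ref{decay}). The second is its case $Y=0$, with $\chi'_0$ the symbol of $(\cdot,\phi)\eta$, combined with (\ref{triangle}).

Now take $c_X=\lambda_g(X)^{1/2}M(X)^{-1}(a-a(X))$. Since $g\leq g^\#/\lambda_g$, we have $|a^{(l)}(Y)|_{g_Y^\#}\leq C_lM(Y)\lambda_g(Y)^{-1/2}$ for $l\geq1$. By (\ref{temp}), $|c_X^{(l)}(Y)|_{g_Y^\#}\leq C_l\delta_X(Y)^N$, with $N$ independent of $l\geq1$. If $T$ lies on the segment from $X$ to $Y$, then $\delta_T(X)\leq\delta_Y(X)$. Thus $\delta_X(T)$ and $g^\#_T(Y-X)$ are bounded by a constant times a fixed power of $\delta_X(Y)$. As $c_X(X)=0$, integration along the segment gives a bound of the same kind for $|c_X(Y)|$. So (\ref{triple}) applies to $c_X$, and (\ref{partition}) and (\ref{integrable}) yield
\[
\|\chi_X^wc_X^wu\|\leq\int_W\|\chi_X^wc_X^w\psi_Y^w\|\,\|\theta_Y^wu\|\,dY\leq C[u]_{X,K}.\qedhere
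\]
\end{proof}

\begin{lemma}\label{division}
Let $P\in\MM$ be Hermitian, $\varepsilon>0$, and let $y$ be an $(L^2)^d$-valued function, holomorphic near the closed unit disc. Then
\[
\varepsilon\|y(0)\|\leq\max_{|z|=1}\|(P-\varepsilon z)y(z)\|.
\]
\end{lemma}

\begin{proof}
For real $t$ and $|z|=1$ we have $|t-\varepsilon z|=|\varepsilon-zt|$. Diagonalising $P$, we get $\|(P-\varepsilon z)y(z)\|=\|(\varepsilon-zP)y(z)\|$ on the circle. Apply the maximum principle to $(\varepsilon-zP)y(z)$.
\end{proof}

We can now prove the criterion for ellipticity.

\begin{theorem}\label{core}
Let $M$ and $\Omega\geq1$ be $g$-admissible and assume (\ref{cond}). Let $a\in S(M,g;\MM)$ and let $b\in S(M,g)$ be elliptic. Suppose that there are $\rho,C_0,N>0$ and $\eta_1,\ldots,\eta_p\in\SSS^d$ with the following property. For each $X\in W$ and each unit vector $v\in\CC^d$, there are holomorphic functions $u(Z)\in(\SSS')^d$ and $c_i(Z)\in\CC$, defined near the ball $\{Z\in\MM\,|\,|Z|\leq3\rho\}$, which satisfy on this ball
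\begin{gather}
(a-bZ)^wu(Z)=M(X)\phi_Xv+\sum_{i=1}^pc_i(Z)\eta_i,\label{equation}\\
[u(Z)]_{X,N}\leq C_0\Omega(X),\qquad|c_i(Z)|\leq C_0\delta_0(X)^N.\label{apriori}
\end{gather}
Then $a$ is elliptic.
\end{theorem}

\begin{proof}
By (\ref{temp}) and (\ref{triangle}), there is $L\geq1$ such that, for all $X,Y$,
\begin{equation}\label{L}
\frac{\Omega(X)}{\Omega(Y)}\leq C\delta_X(Y)^L,\qquad\frac{\delta_0(X)}{\delta_0(Y)}\leq C\delta_X(Y)^L,\qquad\Omega(X)\leq C\delta_0(X)^L.
\end{equation}
Put $K=N+2L^2$. Suppose that $a$ is not elliptic. Then there are a sequence of points $X\rightarrow\infty$ and unit vectors $v$ with $|v^*a(X)|=o(M(X))$. We omit the index of the sequence, discard finitely many terms when necessary, and keep all constants independent of the index. The matrices $Z_0=b(X)^{-1}vv^*a(X)$ tend to $0$, so
\begin{equation}\label{singular}
|Z_0|\leq\rho,\qquad v^*(a(X)-b(X)Z_0)=0.
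\end{equation}
Let $u$ correspond to $X$ and $v$. Set $\tau=\rho^{-2}(1+\log\Omega(X))$ and
\[
\Phi(Y,Z)=e^{-\tau|Z-Z_0|^2}\delta_X(Y)^{-K}\|\theta_Y^wu(Z)\|,\qquad\Sigma=\sup_{Y\in W,\ |Z-Z_0|\leq2\rho}\Phi(Y,Z).
\]
By (\ref{apriori}), $\Sigma$ is finite.

We first bound $\Sigma$ from below. Apply $v^*\pi_X^w$ to (\ref{equation}) at $Z=Z_0$. By (\ref{decay}) and (\ref{apriori}), the right hand side then has norm $M(X)(1+o(1))$. By (\ref{singular}) and (\ref{frozen}), the left hand side has norm at most $CM(X)\lambda_g(X)^{-1/2}\Sigma$. Hence
\begin{equation}\label{lower}
\Sigma\geq C^{-1}\lambda_g(X)^{1/2}\rightarrow\infty.
\end{equation}

Next, choose $Y$ and $Z_1$, with $|Z_1-Z_0|\leq2\rho$, such that $\Phi(Y,Z_1)\geq\Sigma/2\geq C_0$. Comparison with (\ref{apriori}) gives
\[
e^{\tau|Z_1-Z_0|^2}\delta_X(Y)^{2L^2}\leq\Omega(X).
\]
Thus $|Z_1-Z_0|\leq\rho$ and $\delta_X(Y)^L\leq\Omega(X)^{1/(2L)}$. The last quantity is bounded both by $\Omega(X)^{1/2}$ and by $C\delta_0(X)^{1/2}$, so (\ref{L}) implies
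\begin{equation}\label{near}
\Omega(X)\leq C\Omega(Y)^2,\qquad\delta_0(X)\leq C\delta_0(Y)^2.
\end{equation}
In particular $Y\rightarrow\infty$, and (\ref{cond}) gives
\begin{equation}\label{small}
\tau/\lambda_g(X)\rightarrow0,\qquad\tau/\lambda_g(Y)\rightarrow0.
\end{equation}

We now restrict $u$ to a small disc centred at $Z_1$. Write $b(Y)^{-1}a(Y)-Z_1=VP$, with $V$ unitary and $P$ Hermitian. Put $\varepsilon=(d\tau)^{-1/2}$ and $Z(z)=Z_1+\varepsilon zV$, $|z|\leq1$. Then $|Z(z)-Z_0|\leq\rho+\tau^{-1/2}\leq2\rho$ and
\[
a(Y)-b(Y)Z(z)=b(Y)V(P-\varepsilon z),\qquad\tau|Z(z)-Z_0|^2=\operatorname{Re}\ell(z)+|z|^2,
\]
where $\ell(z)=\tau|Z_1-Z_0|^2+2\tau\varepsilon z\operatorname{tr}(V(Z_1-Z_0)^*)$. Define the holomorphic functions
\[
\tilde u(z)=\Sigma^{-1}\delta_X(Y)^{-K}e^{-\ell(z)}u(Z(z)),\qquad y(z)=\theta_Y^w\tilde u(z).
\]
Then $\|y(0)\|\geq1/2$. For every $Y'\in W$, the definition of $\Sigma$ and (\ref{triangle}) give
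\[
\|\theta_{Y'}^w\tilde u(z)\|\leq e\,\big(\delta_X(Y')/\delta_X(Y)\big)^K\leq C\delta_Y(Y')^{K'},
\]
with a fixed $K'$. That is, $[\tilde u(z)]_{Y,K'}\leq C$. Since $|e^{-\ell(z)}|\leq e$, equation (\ref{equation}) gives
\[
\|\theta_Y^w(a-bZ(z))^w\tilde u(z)\|\leq\frac{C}{\Sigma}\Big(M(X)\|\theta_Y^w\pi_X^w\|+\delta_0(X)^N\sum_i\|\theta_Y^w\eta_i\|\Big)\leq\frac{CM(Y)}{\Sigma},
\]
where the last step uses (\ref{decay}), (\ref{temp}) and (\ref{near}). Apply (\ref{frozen}) at the point $Y$ and divide by $|b(Y)|\geq M(Y)/C$. We find
\[
\|(P-\varepsilon z)y(z)\|\leq C\big(\lambda_g(Y)^{-1/2}+\Sigma^{-1}\big),\qquad|z|\leq1.
\]
Lemma \ref{division} and (\ref{lower}) now give $\tau^{-1/2}\leq C(\lambda_g(Y)^{-1/2}+\lambda_g(X)^{-1/2})$, which contradicts (\ref{small}).
\end{proof}

\section{Fredholmness and ellipticity on general spaces}\label{fred}

A \emph{tempered space} is a quasi-Banach space $E$ with $\SSS\subseteq E\subseteq\SSS'$. Its unit ball is equicontinuous on $\SSS$, so the norm of the functional $(\cdot,f)$ on $E$ is a continuous seminorm of $f\in\SSS$. By the closed graph theorem, a $\Psi$DO which maps one tempered space into another is bounded. As in \cite{PP}, systems act on the spaces $E^d=E\otimes\CC^d$.

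We begin with spaces on which the whole calculus acts. For them, no rate of growth of $\lambda_g$ is needed.

\begin{theorem}\label{invariant}
Let $\lambda_g\rightarrow\infty$ and let $M$ be $g$-admissible. Let $E,F$ be tempered Banach spaces such that all operators with symbols in $S(M,g)$ map $E$ into $F$, and all operators with symbols in $S(1/M,g)$ map $F$ into $E$. For $a\in S(M,g;\MM)$, the operator $a^w:E^d\rightarrow F^d$ is Fredholm if and only if $a$ is elliptic.
\end{theorem}

\begin{proof}
Take $c,\tilde c$ from (\ref{reduction}) with $m=M$. Then $\tilde c^w:F\rightarrow E$ is an isomorphism and $S(1,g)=\tilde c\#S(M,g)$ acts on $E$. As $c\tilde c-1$ and $\tilde c\#a-\tilde ca$ vanish at infinity, $\tilde c\#a$ is elliptic exactly when $a$ is. We may therefore assume $M=1$ and $E=F$.

By the closed graph theorem, there is $k$ such that $\|s^w\|_{\LL(E)}\leq C\|s\|^{(k)}_{S(1,g)}$ for all $s\in S(1,g)$. Symbols in $S(1/\lambda_g,g)$ are limits in $S(1,g)$ of compactly supported symbols, so they define compact operators on $E$. Thus $s\mapsto s^w$ induces a homomorphism from $S(1,g)$, with the pointwise product, into the Calkin algebra of $E$. It annihilates compactly supported symbols. Consequently, elliptic symbols give Fredholm operators.

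Conversely, let $a^w$ be Fredholm. Its entries commute in the Calkin algebra, and the entries of the inverse matrix lie in their bicommutant, which is commutative. So the determinant is invertible there. With $s=\det a$, it follows that $(s^{k+1})^w$ is Fredholm. Since $\SSS$ separates the points of its kernel, we can write
\begin{equation}\label{leftinv}
\mathrm{Id}=B(s^{k+1})^w+\sum_{i=1}^p(\cdot,\eta_i)f_i,\qquad B\in\LL(E),\ \eta_i\in\SSS,\ f_i\in E.
\end{equation}
Suppose that $s(X_j)\rightarrow0$ with $X_j\rightarrow\infty$. Fix $\chi\in\mathcal C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,1]$. For small $\varepsilon>0$ put $\chi_j(Y)=\chi(g_{X_j}(Y-X_j)/\varepsilon^2)$. On the support of $\chi_j$ we have $|s|\leq C\varepsilon+o(1)$, so the Leibniz rule gives $\limsup_j\|s^{k+1}\chi_j\|^{(k)}_{S(1,g)}\leq C\varepsilon$. Also, $\chi_j\rightarrow0$ in $S(\lambda_g,g)$. Hence $s^{k+1}\#\chi_j-s^{k+1}\chi_j\rightarrow0$ in $S(1,g)$ and $\chi_j^w\eta_i\rightarrow0$ in $\SSS$. Multiplying (\ref{leftinv}) by $\chi_j^w$ on the right, we get $\limsup_j\|\chi_j^w\|_{\LL(E)}\leq C\varepsilon$, with $C$ independent of $\varepsilon$.

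On the other hand, $\chi_j^w$ is compact and self-adjoint on $L^2$, has range in $\SSS$, and
\[
(\chi_j^w\phi_{X_j},\phi_{X_j})=\pi^{-n}\int_W\chi_j(\kappa_{X_j}T)e^{-|T|^2}dT\rightarrow1
\]
by (\ref{normal}). For large $j$ it thus has an eigenvector in $\SSS\subseteq E$ with eigenvalue at least $1/2$. This is a contradiction when $\varepsilon$ is small.
\end{proof}

\begin{remark}\label{shift}
If the calculus does not act on $E$, an elliptic operator which is bounded on $E$ need not be Fredholm. Let $n=1$ and let $\mathsf h_m$ be the Hermite functions. The shift $\mathsf h_m\mapsto\mathsf h_{m+1}$ equals $(x-\partial_x)(x^2-\partial_x^2+1)^{-1/2}$, an elliptic Shubin operator of order $0$ (see \cite[Chapter 4]{NR} for complex powers). Define $E$ by the norm $(\sum_m\beta_m^2|(u,\mathsf h_m)|^2)^{1/2}$, where $\beta_0=1$ and $\beta_m=m+1-2^l$ for $2^l\leq m<2^{l+1}$. The ratios $\beta_{m+1}/\beta_m$ are at most $2$ and have infimum $0$. So the shift is bounded and injective on $E$, but its range is not closed.
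\end{remark}

On general spaces, the question is therefore whether Fredholmness implies ellipticity. We use the following notion.

\begin{definition}\label{pair}
Let $M$ and $\Omega\geq1$ be $g$-admissible. A pair $(E,F)$ of tempered spaces has \emph{order $M$ and distortion $\Omega$} if
\begin{itemize}
\item[$(a)$] $b^wE\subseteq F$ for at least one elliptic $b\in S(M,g)$;
\item[$(b)$] there are $C,k$ such that, for all $X\in W$ and $\chi\in\SSS(W)$,
\[
\|\chi^w\|_{\LL(E,F)}\leq C\,\frac{\Omega(X)}{M(X)}\,\|\chi\|_{X,k}.
\]
\end{itemize}
\end{definition}

\begin{remark}
Condition $(a)$ is automatic when $M=1$ and $E=F$. In general it ties the spaces to the weight $M$ and cannot be omitted: the identity is Fredholm on $L^2$, but it is not elliptic in $S(M,g)$ if $M\rightarrow\infty$. Condition $(b)$ always holds for some $\Omega$, as the next lemma shows.
\end{remark}

\begin{lemma}\label{examples}
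For tempered spaces $E,F$, condition $(b)$ holds in each of the following cases.
\begin{itemize}
\item[$(i)$] $E\subseteq H(m,g)$ and $H(\Omega m/M,g)\subseteq F$, for some $g$-admissible $m$.
\item[$(ii)$] $E,F$ are arbitrary and $\Omega=m_0^N$, with $N$ sufficiently large.
\item[$(iii)$] $M=\Omega=1$ and $E=F$ is a Banach space on which the time-frequency shifts are uniformly bounded, and either $\SSS$ is dense in $E$ or the closed unit ball of $E$ is closed in $\SSS'$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Use (\ref{reduction}) to identify both Sobolev spaces with $L^2$, and compose in the calculus of $g^\#$. This bounds the norm of $\chi^w:H(m,g)\rightarrow H(\Omega m/M,g)$ by a seminorm of $\chi$ in $S(M/\Omega,g^\#)$. Now apply the second estimate in (\ref{move}).

$(ii)$ The kernel of $\chi^w$ is a Schwartz function which depends continuously on $\chi$. So $\|\chi^w\|_{\LL(E,F)}\leq C\|\chi\|_{0,k}$ for some $k$. Apply the first estimate in (\ref{move}), together with (\ref{temp}) and (\ref{growth}).

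$(iii)$ The operator $\chi^w$ is an integral of time-frequency shifts against $\widehat\chi$. Under either assumption on $E$, this gives
\begin{equation}\label{FL1}
\|\chi^w\|_{\LL(E)}\leq C\|\widehat\chi\|_{L^1}.
\end{equation}
The right hand side does not change when $\chi$ is composed with an invertible affine map, so it is at most $C\|\chi\|_{X,k}$ for a fixed $k$.
\end{proof}

\begin{theorem}\label{necessity}
Assume (\ref{cond}) and let $(E,F)$ have order $M$ and distortion $\Omega$. If $a\in S(M,g;\MM)$ and $a^w$ maps $E^d$ into $F^d$ with finite dimensional kernel and closed range, then $a$ is elliptic.
\end{theorem}

\begin{proof}
Let $b,k$ be as in Definition \ref{pair}. We verify the hypothesis of Theorem \ref{core} for $a^*$ and $\bar b$. All constants below are independent of $X$ and $v$.

For $f\in\SSS$, let $p_X(f)$ be the norm $\|\cdot\|_{X,k}$ of the symbol of the rank one operator $(\cdot,\phi_X)f$. It is a fixed continuous norm on $\SSS$ evaluated at $\mathcal U_X^*f$. Therefore $p_X(\chi^wf)\leq C\|\chi\|_{X,k'}\|f\|$ for some $k'$. By (\ref{move}), each uniformly confined family satisfies
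\begin{equation}\label{pX}
p_X(\chi_Y^wf)\leq C\delta_X(Y)^N\|f\|.
\end{equation}
Let $\beta_X$ be the norm of the functional $M(X)(\cdot,\phi_X)$ on $E$. Condition $(b)$, applied to $(\cdot,\phi_X)f$, gives the first of the estimates
\begin{equation}\label{beta}
\beta_X\|f\|_F\leq C\Omega(X)p_X(f),\qquad\beta_X\leq C\delta_0(X)^N.
\end{equation}
The second follows from the first with $f=\phi_0=\pi_0^w\phi_0$, by (\ref{pX}), (\ref{temp}) and (\ref{triangle}). We extend $p_X$, $\|\cdot\|_E$ and $\|\cdot\|_F$ to vectors by summing over the components.

Choose $\eta_1,\ldots,\eta_p\in\SSS^d$ dual to a basis of the kernel of $a^w$ in $E^d$, and write $Jf=((f,\eta_i))_{i\leq p}$. The open mapping theorem gives $\|f\|_E\leq C(\|a^wf\|_F+|Jf|)$ on $E^d$. Write $Z=\sum_\nu Z_\nu I_\nu$, where $I_\nu$ are the matrix units, and identify the indices $\nu$ with the unit vectors of $\NN^{d^2}$. Given a finitely supported family $f_\alpha\in\SSS^d$, $\alpha\in\NN^{d^2}$, set
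\[
h_\alpha=a^wf_\alpha-\sum_\nu I_\nu^*b^wf_{\alpha+\nu}.
\]
As $b^w:E\rightarrow F$ is bounded,
\[
\|f_\alpha\|_E\leq C_1\Big(\|h_\alpha\|_F+|Jf_\alpha|+\sum_\nu\|f_{\alpha+\nu}\|_E\Big).
\]
Sum over all $\alpha$ of a given length and iterate. With $R=C_1d^2$, we get $\|f_0\|_E\leq\sum_\alpha R^{|\alpha|+1}(\|h_\alpha\|_F+|Jf_\alpha|)$. Hence, by (\ref{beta}), for a unit vector $v\in\CC^d$,
\[
M(X)|(f_0,\phi_Xv)|\leq C\sum_\alpha R^{|\alpha|}\big(\Omega(X)p_X(h_\alpha)+\delta_0(X)^N|Jf_\alpha|\big).
\]
The right hand side is a norm, on finitely supported families in $\SSS^d\times\CC^p$, evaluated at $(h_\alpha,Jf_\alpha)_\alpha$. So $M(X)(f_0,\phi_Xv)$ is a well defined bounded linear functional of $(h_\alpha,Jf_\alpha)_\alpha$. By the Hahn-Banach theorem, there are $u_\alpha\in(\SSS')^d$ and $c_{i,\alpha}\in\CC$ such that
\[
|(h,u_\alpha)|\leq CR^{|\alpha|}\Omega(X)p_X(h)\quad(h\in\SSS^d),\qquad|c_{i,\alpha}|\leq CR^{|\alpha|}\delta_0(X)^N,
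\]
and, for all finitely supported $(f_\alpha)$,
\[
M(X)(f_0,\phi_Xv)=\sum_\alpha(h_\alpha,u_\alpha)-\sum_{\alpha,i}(f_\alpha,c_{i,\alpha}\eta_i).
\]
This identity says that
\[
(a^*)^wu_\alpha-\sum_{\nu\leq\alpha}I_\nu\bar b^wu_{\alpha-\nu}-\sum_ic_{i,\alpha}\eta_i
\]
equals $M(X)\phi_Xv$ for $\alpha=0$ and vanishes otherwise. By (\ref{pX}) with $\chi_Y=\bar\theta_Y$, we have $[u_\alpha]_{X,N}\leq CR^{|\alpha|}\Omega(X)$ for a large fixed $N$. The series $u(Z)=\sum_\alpha Z^\alpha u_\alpha$ and $c_i(Z)=\sum_\alpha Z^\alpha c_{i,\alpha}$ therefore converge for $|Z|<1/R$. They satisfy (\ref{equation}) and (\ref{apriori}) for $a^*$ and $\bar b$, with $\rho=1/(6R)$. Thus $a^*$ is elliptic, and so is $a$.
\end{proof}

We next show that (\ref{cond}) cannot be weakened, for any metric and any weight. We place quasinilpotent weighted shifts along a sparse sequence in $W$ and renorm by a variant of Rota's construction \cite{rota}.

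\begin{theorem}\label{sharp}
Let $\Omega\geq1$ be $g$-admissible and suppose that (\ref{cond}) fails. Then there are a Hilbert space $E$ with $H(\Omega,g)\subseteq E\subseteq L^2$ and a scalar symbol $a\in S(1,g)$ such that $a$ vanishes along a sequence tending to infinity and $a^w$ is an isomorphism of $E$.
\end{theorem}

\begin{proof}
Choose $X_j\rightarrow\infty$ with $\lambda_g(X_j)\leq C_0\log(2\Omega_j)$, where $\Omega_j=\Omega(X_j)$. We may assume that the balls $U_{X_j}$ are disjoint. Let $\chi$ be the cut-off function from the proof of Theorem \ref{invariant}.

In one degree of freedom, put $\zeta=x+i\xi$ and $N_t=(\sqrt t\,\zeta\,\chi(t|\zeta|^2))^w$, $t>0$. Operators with radial symbols are diagonal in the Hermite basis, $\zeta^w=x+\partial_x$ lowers the index, and $(\zeta f)^w=(\zeta^wf^w+f^w\zeta^w)/2$. So $N_t\mathsf h_0=0$ and $N_t\mathsf h_m=\alpha_m\mathsf h_{m-1}$ for $m\geq1$, with some $\alpha_m\in\CC$. The composition formula with a quadratic symbol is finite. It shows that $N_t\,t(x^2-\partial_x^2)$ has the symbol $\sum_{l=0}^2t^l\omega_l(\sqrt t\,\zeta)$, with $\omega_l\in\mathcal C_c^\infty(\RR^2)$ independent of $t$. By (\ref{FL1}) for $L^2$, we obtain $t(2m+1)|\alpha_m|\leq C(1+t)^2$. Consequently,
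\begin{equation}\label{Nt}
\|N_t^k\|=\sup_{m\geq k}|\alpha_m\cdots\alpha_{m-k+1}|\leq\frac1{k!}\Big(\frac{C(1+t)^2}{t}\Big)^k.
\end{equation}

In the coordinates (\ref{normal}) centred at $X_j$, with $\zeta_l=x_l+i\xi_l$, define
\[
q_j=\sqrt{t_j}\,\zeta_1\,\chi(t_j|\zeta_1|^2)\,\chi\Big(4r^{-2}\sum_{l\geq2}\mu_l|\zeta_l|^2\Big),\qquad t_j=\gamma/\lambda_g(X_j),
\]
where the constant $\gamma\geq4r^{-2}$ is still to be chosen. Put $Q_j=q_j^w$. This operator is unitarily equivalent to the tensor product of $N_{t_j}$ with an operator whose norm is, by (\ref{FL1}), bounded independently of $j$ and $\gamma$. We have $(1+t_j)^2/t_j\leq\lambda_g(X_j)/\gamma+2+\gamma$, and $s^k/k!\leq4^{-k}e^{4s}$ for $s\geq0$. So (\ref{Nt}) gives
\[
\|Q_j^k\|\leq4^{-k}\exp\big(C_1(\lambda_g(X_j)/\gamma+2+\gamma)\big),
\]
with $C_1$ independent of $j,k,\gamma$. Fix $\gamma\geq\max\{4r^{-2},C_0C_1\}$. Then
\begin{equation}\label{powers}
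\|Q_j^k\|\leq C_2\,\Omega_j4^{-k},\qquad j\geq1,\ k\geq0.
\end{equation}

In $g_{X_j}$-orthonormal coordinates, $q_j$ is a fixed test function supported in $U_{X_j}$. Thus the $q_j$ are bounded in $S(1,g)$, and $q=\sum_jq_j\in S(1,g)$. The partial sums are bounded in $S(1,g)$ and converge in $S(m_0,g)$, so $Q=q^w=\sum_jQ_j$ strongly on $L^2$. Each $q_j$ takes the value $1$, hence $a=1-q$ vanishes along a sequence tending to infinity.

We have $\Omega_jq_j\rightarrow0$ in $S(\Omega m_0,g)$, while each $q_i$ belongs to $S(1/(\Omega m_0),g)$. So, for fixed $i$, the norms of $Q_jQ_i$, $Q_iQ_j$ and $Q_i^*Q_j$ are $o(1/\Omega_j)$ as $j\rightarrow\infty$. Given $\varepsilon>0$, we can therefore pass to a subsequence, and define $q$ by it, so that
\begin{equation}\label{sparse}
\sum_{i\neq j}\big(\Omega_j\|Q_jQ_i\|+\|Q_i^*Q_j\|\big)\leq\varepsilon.
\end{equation}

Let $E$ be the space of all $u\in L^2$ for which
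\[
\|u\|_E^2=\|u\|^2+\sum_{j,k\geq1}4^k\|Q_j^ku\|^2<\infty.
\]
It is the domain of a closed operator, hence a Hilbert space. The finite sums $\sum_j\pm\Omega_jq_j$ are bounded in $S(\Omega,g)$, and averaging over the signs gives $\sum_j\Omega_j^2\|Q_ju\|^2\leq C\|u\|^2_{H(\Omega,g)}$. Together with (\ref{powers}) for $Q_j^{k-1}$, this proves $H(\Omega,g)\subseteq E$.

Finally, let $u\in E$. By (\ref{sparse}), $\|Qu\|^2\leq\sum_j\|Q_ju\|^2+\varepsilon\|u\|^2$. Moreover, $Q_j^kQu=Q_j^{k+1}u+Q_j^{k-1}\sum_{i\neq j}Q_jQ_iu$. Using (\ref{powers}) and (\ref{sparse}), we obtain
\[
\|Qu\|_E^2\leq\sum_j\|Q_ju\|^2+2\sum_{j,k\geq1}4^k\|Q_j^{k+1}u\|^2+(\varepsilon+C_3\varepsilon^2)\|u\|^2,
\]
where $C_3$ depends only on $C_2$. For small $\varepsilon$ the right hand side is at most $\|u\|_E^2/2$. Hence $a^w=\mathrm{Id}-Q$ is an isomorphism of $E$.
\end{proof}

Combining the last two theorems, we arrive at the main result.

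\begin{theorem}\label{main}
Let $g$ be a H\"ormander metric and $\Omega\geq1$ a $g$-admissible weight. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\lambda_g(X)/\log(2\Omega(X))\rightarrow\infty$ as $|X|\rightarrow\infty$.
\item[$(ii)$] For every $g$-admissible $M$, every pair $(E,F)$ of order $M$ and distortion $\Omega$, and every $d\geq1$, each $a\in S(M,g;\MM)$ such that $a^w$ maps $E^d$ into $F^d$ with finite dimensional kernel and closed range is elliptic.
\item[$(iii)$] For every Hilbert space $E$ with $H(\Omega,g)\subseteq E\subseteq L^2$, each $a\in S(1,g)$ such that $a^w$ is an isomorphism of $E$ is elliptic.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is Theorem \ref{necessity}. Lemma \ref{examples} $(i)$ with $m=M=1$ gives $(ii)\Rightarrow(iii)$, and Theorem \ref{sharp} gives $(iii)\Rightarrow(i)$.
\end{proof}

\begin{corollary}\label{all}
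Let $g$ be a H\"ormander metric.
\begin{itemize}
\item[$(i)$] Assume $\lambda_g(X)/\log|X|\rightarrow\infty$. Let $E,F$ be any tempered spaces such that $b^wE\subseteq F$ for some elliptic $b\in S(M,g)$. If $a\in S(M,g;\MM)$ and $a^w$ restricts to a Fredholm operator from $E^d$ into $F^d$, then $a$ is elliptic.
\item[$(ii)$] If $\lambda_g(X)/\log|X|\not\rightarrow\infty$, then some operator with a non-elliptic symbol in $S(1,g)$ is an isomorphism of a tempered Hilbert space.
\item[$(iii)$] Assume $\lambda_g\rightarrow\infty$ and let $E$ be as in Lemma \ref{examples} $(iii)$, for instance $E=L^p$, $1\leq p\leq\infty$. If $a\in S(1,g;\MM)$ and $a^w$ restricts to a Fredholm operator on $E^d$, then $a$ is elliptic.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\Omega=m_0^N$, $\Omega=m_0$ and $\Omega=1$ respectively, using Lemma \ref{examples} and (\ref{growth}).
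\end{proof}

\begin{remark}
The metrics $g_X=(\log(e+|X|))^{-s}|dX|^2$, $s>0$, have $\lambda_g(X)=(\log(e+|X|))^s$ and all satisfy the hypotheses of \cite{PP}. For $s>1$, no tempered space makes a non-elliptic operator of order $0$ Fredholm. For $s\leq1$, such an operator can be invertible on a tempered Hilbert space.
\end{remark}

\end{document}
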